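\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,footskip=1.5em]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\sg}{sg}
\let\emptyset\varnothing

\begin{document}

\title[Exactly $m$-coloured complete hypergraphs]{Canonical structures for exactly $m$-coloured complete hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of vertices in an edge-coloured complete hypergraph is (\emph{exactly}) \emph{$m$-coloured} if it spans precisely $m$ colours. Kittipassorn and Narayanan proved that a colouring of the complete graph on $\N$ with infinitely many colours has an $m$-coloured set for every $m$ unless it contains one of two canonical structures, and they asked for the analogous structures in $r$-uniform hypergraphs. We extend their theorem to every $r$ by classifying the minimal colourings with infinitely many colours. There are finitely many of these, and every colouring with infinitely many colours contains one. For $r=3$, we deduce that there is an $m$-coloured set for every $m\ge45$ unless one of four kinds of structure appears. We also show that no algorithm can select, for every $r$, those minimal colourings that really do miss some value of $m$.
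\end{abstract}

\maketitle

\section{Introduction}

By Ramsey's Theorem~\cite{Ramsey}, a colouring of the $r$-element subsets of $\N$ with finitely many colours is constant on some infinite set. Erd\H{o}s and Rado~\cite{ER} described what can be guaranteed when the number of colours is unrestricted. In another direction, Erickson~\cite{Erickson} and Stacey and Weidl~\cite{SW} asked for sets that span a prescribed number of colours. The version of this problem in which the set must be infinite has been studied further by Narayanan~\cite{Narayanan}, Kittipassorn and Narayanan~\cite{KN2} and Gir\~ao~\cite{Girao}, and Ran\dj elovi\'c~\cite{Randjelovic} has recently reduced Erickson's conjecture about it to finitely many cases.

Here we allow finite sets, and we consider colourings with infinitely many colours. For graphs, Kittipassorn and Narayanan~\cite{KN} showed that if some number of colours is not attained, then one of two canonical structures must be present. They left the problem for hypergraphs open, noting that the right structures were unclear even for triples; to our knowledge, their theorem has not since been extended. The Erd\H{o}s--Rado theorem alone does not settle the matter, because the set it provides may span a single colour. We prove a canonical theorem, for every uniformity, in which infinitely many colours always survive.

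Section~\ref{sec-results} contains the definitions and our results, and the main theorem is proved in Section~\ref{sec-proof}. Section~\ref{sec-ext} gives a finitary version, some applications and an undecidability theorem. Two remaining problems are discussed in Section~\ref{sec-conc}.

\section{Our results}\label{sec-results}

Let $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $[n]=\{1,\dots,n\}$. We write $X^{(r)}$ for the family of $r$-element subsets of $X$, which we call \emph{edges}; throughout, $r\ge2$. A \emph{colouring} is a map $\Delta$ defined on $V^{(r)}$ for a countable set $V$, and it is an \emph{infinite-colouring} if it takes infinitely many values. Following~\cite{KN}, we write $\gamma(X)$ for the number of colours on $X^{(r)}$, call $X$ \emph{$m$-coloured} if $\gamma(X)=m$, and put
\[
\G_\Delta=\{m\in\N:\text{some subset of $V$ is $m$-coloured}\}.
\]
An $m$-coloured set has an $m$-coloured subset of size at most $rm$, so only finite sets matter in this definition.

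If $x$ is an $l$-element subset of an ordered set and $I\subset[l]$, let $x_I$ be the set of elements of $x$ in the positions $I$. The theorem of Erd\H{o}s and Rado~\cite{ER} reads as follows.

\begin{theorem}\label{thm-ER}
For every $l\in\N$ and every map $f$ defined on $\N^{(l)}$, there are an infinite set $M\subset\N$ and a set $I\subset[l]$ such that, for $x,y\in M^{(l)}$, we have $f(x)=f(y)$ if and only if $x_I=y_I$.\qed
\end{theorem}

A set is \emph{rainbow coloured} if its edges have distinct colours. When $r=2$, a set $A\cup\{v\}$ is \emph{star coloured} if $A$ is $1$-coloured and each edge through $v$ has a colour that appears on no other edge of the set. Kittipassorn and Narayanan~\cite{KN} proved the following.

\begin{theorem}\label{thm-KN}
If $\Delta$ is an infinite-colouring of $\N^{(2)}$ with $\G_\Delta\ne\N$, then some infinite set is rainbow coloured or star coloured.
\end{theorem}

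We say that $\Delta$ \emph{contains} $\Delta'$ if there is an injection $\phi$ from the vertices of $\Delta'$ to those of $\Delta$, called an \emph{embedding}, such that $\Delta'(e)=\Delta'(f)$ if and only if $\Delta(\phi(e))=\Delta(\phi(f))$. In this case $\G_{\Delta'}\subset\G_\Delta$. Two colourings are \emph{equivalent} if each contains the other. An infinite-colouring is \emph{minimal} if it is equivalent to every infinite-colouring that it contains. The two structures in Theorem~\ref{thm-KN} are minimal, and we shall describe all the minimal colourings for every $r$.

A \emph{frame} consists of pairwise disjoint finite sets $K,B_1,\dots,B_q$, where $|K|<r$, $q\ge1$ and each $B_j$ is nonempty. Its vertex set is the disjoint union
\[
K\cup P_1\cup P_2\cup\cdots,\qquad\text{where $P_i=\{i\}\times B_j$ for $i\equiv j\pmod q$.}
\]
We call $K$ the \emph{kernel}, $P_i$ a \emph{petal of type $j$}, and $b$ the \emph{letter} of the vertex $(i,b)$. Suppose that a finite set $e$ meets exactly the petals with indices $i_1<\dots<i_l$. Its \emph{shape} is the sequence $(A_0;A_1,\dots,A_l)$ given by
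\[
e\cap K=A_0\quad\text{and}\quad e\cap P_{i_t}=\{i_t\}\times A_t,
\]
and $A_1,\dots,A_l$ are its \emph{traces}. Unless we say otherwise, a shape is the shape of an edge.

A \emph{template} $T$ is a frame together with, for each shape $\sigma=(A_0;A_1,\dots,A_l)$, a \emph{label} $\lambda(\sigma)$ and a set $I(\sigma)\subset[l]$ of \emph{marked} positions. It colours an edge $e$ of shape $\sigma$ by
\[
\Delta_T(e)=\bigl(\lambda(\sigma),\{i_t:t\in I(\sigma)\}\bigr).
\]
The indices $i_t$ with $t\in I(\sigma)$ are the \emph{marks} of $e$, and $\sigma$ is \emph{marked} if $I(\sigma)\ne\emptyset$. By convention, we split labels so that shapes with the same label have the same sequence of types at their marked positions; this does not alter the colour classes. Two templates are \emph{isomorphic} if they differ only in the names of their kernel vertices, letters and labels, and in the numbering of their types. We abbreviate $\G_{\Delta_T}$ to $\G_T$.

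We call $T$ \emph{canonical} if it has a marked shape, and every marked shape $\sigma=(A_0;A_1,\dots,A_l)$ satisfies the following two conditions:
\begin{enumerate}
\item[(C1)] $A_0=K$;
\item[(C2)] each of $B_1,\dots,B_q$ occurs among the traces $A_t$ with $t\ge\max I(\sigma)$.
\end{enumerate}
These conditions force $|K|+|B_1|+\dots+|B_q|\le r$. Hence, for each $r$, there are only finitely many canonical templates up to isomorphism. For example, let $r=2$, $q=1$ and $B_1=\{a\}$. Taking $K=\emptyset$ and marking both positions of the only shape gives the rainbow colouring. Taking $K=\{v\}$ and marking only the shape $(\{v\};\{a\})$ gives the star colouring.

Our main theorem says that the canonical templates classify the minimal colourings.

\begin{theorem}\label{thm-main}
For every $r\ge2$, the following hold.
\begin{enumerate}
\item Every infinite-colouring of $\N^{(r)}$ contains $\Delta_T$ for some canonical template~$T$.
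\item If $T$ is canonical, then $\Delta_T$ is a minimal infinite-colouring.
\item If $T$ and $T'$ are canonical, then $\Delta_{T'}$ contains $\Delta_T$ if and only if $T$ and $T'$ are isomorphic.
\end{enumerate}
\end{theorem}

Let $\LL_r$ be the finite list of canonical templates $T$ with $\G_T\ne\N$, taken up to isomorphism. The extension of Theorem~\ref{thm-KN} to hypergraphs follows at once.

\begin{corollary}\label{cor-list}
For every infinite-colouring $\Delta$ of $\N^{(r)}$, either $\G_\Delta=\N$ or $\Delta$ contains a member of the finite family $\{\Delta_T:T\in\LL_r\}$. Any other family of infinite-colourings with this property includes a colouring equivalent to $\Delta_T$ for each $T\in\LL_r$.\qed
\end{corollary}

We shall check in a few lines that $\LL_2$ consists of the rainbow and the star, which recovers Theorem~\ref{thm-KN}. For $r=3$, the case singled out in~\cite{KN}, we need three structures besides the rainbow.

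An ordered set is \emph{pair coloured} if there is a two-element set $I\subset[3]$ such that triples $x$ and $y$ have the same colour exactly when $x_I=y_I$. An infinite pair coloured set attains just the values $\binom n2$ with $n\ge2$.

A set $A\cup\{v\}$ is \emph{cone coloured} if $A$ is $1$-coloured and each triple through $v$ has a colour that appears on no other triple of the set. An infinite cone attains just $1$ and the values $\binom n2+1$ with $n\ge3$.

Finally, a set $\{a_1,b_1,a_2,b_2,\dots\}$ is \emph{ladder coloured} if it has two properties. First, each \emph{rung} $\{a_i,b_i\}$ has two colours of its own, which for every $j\neq i$ appear in some order on $a_ib_ia_j$ and $a_ib_ib_j$, and which appear nowhere else. Second, the colour of a triple meeting three rungs depends only on the word in $a$ and $b$ that it spells. A subset containing exactly $n\ge3$ rungs spans $2n+c$ colours, for a constant $c\le8$. So a ladder misses all large numbers of one parity and attains all large numbers of the other, which no minimal colouring of a graph does.

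\begin{theorem}\label{thm-three}
For every infinite-colouring $\Delta$ of $\N^{(3)}$, either
\begin{enumerate}
\item $\G_\Delta$ contains every $m\ge45$, or
\item there is an infinite rainbow coloured set, or
\item there is an infinite pair coloured set, or
\item there is an infinite ladder coloured set, or
\item there are arbitrarily large finite cone coloured sets.
\end{enumerate}
\end{theorem}

We shall see that one cannot ask for an infinite cone in (5), and that $45$ cannot be replaced by $15$ in (1).

Theorem~\ref{thm-KN} implies that $\binom n2\in\G_\Delta$ for every infinite-colouring of $\N^{(2)}$ and every $n\ge2$, which answered a question from~\cite{SW}. For $r\ge3$, no value other than $1$ is guaranteed. Indeed, colouring each edge by its two least vertices gives only the values $\binom n2$. Giving distinct colours to the edges containing $[r-2]$, and one further colour to all other edges, gives only $1$ and the values $\binom n2+1$ with $n\ge3$. However, Theorem~\ref{thm-KN} also shows that $\G_\Delta$ is much denser when there is no infinite rainbow coloured set, and this holds for every $r$.

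\begin{theorem}\label{thm-growth}
For every $r\ge2$, there is a constant $C_r$ such that every infinite-colouring $\Delta$ of $\N^{(r)}$ either has an infinite rainbow coloured set or satisfies
\[
|\G_\Delta\cap[N]|\ge\bigl((r-1)!\,N\bigr)^{1/(r-1)}-C_r\quad\text{for all $N\in\N$.}
\]
\end{theorem}

Colouring each edge by its $r-1$ least vertices shows that this is best possible apart from the value of $C_r$.

It is easy to write down all the canonical templates for a given $r$, and one would like a criterion for deciding which of them belong to $\LL_r$. Our last result shows that there is no effective criterion. Its main assertion makes no reference to templates. Let $\mu(r)$ be the least number such that every infinite-colouring $\Delta$ of $\N^{(r)}$ with $\G_\Delta\ne\N$ contains an infinite-colouring that misses some $m\le\mu(r)$. Theorem~\ref{thm-KN} gives $\mu(2)=2$, and Theorem~\ref{thm-main} gives
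\begin{equation}\label{eq-mu}
\mu(r)=\max_{T\in\LL_r}\min(\N\setminus\G_T)<\infty.
\end{equation}

\begin{theorem}\label{thm-mu}
For every computable function $g:\N\to\N$, we have $\mu(r)>g(r)$ for all sufficiently large $r$. In particular, no algorithm computes $\LL_r$ from $r$.
\end{theorem}

\section{Proof of the main theorem}\label{sec-proof}

We begin with three observations about an arbitrary template $T$. First, the edges of a marked shape receive infinitely many colours, so $\Delta_T$ is an infinite-colouring exactly when some shape is marked.

Second, call a map of the vertex set to itself a \emph{shift} if it fixes the kernel pointwise, preserves letters and sends petals to petals in strictly increasing order. Every shift is an embedding of $\Delta_T$ in itself.

Third, the frame and the colour classes of $\Delta_T$ determine $T$ up to the names of its labels. Indeed, position $t$ of a shape is marked exactly when moving the $t$th trace to another petal, without changing the shape, changes the colour. Also, two shapes have the same label exactly when they share a colour. To find a shared colour, choose marks of the required types far from each other and from the first petal, and fill in the unmarked traces of each shape around them.

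We obtain a canonical template in two steps. The first finds some template, and the second discards vertices until (C1) and (C2) hold.

\begin{lemma}\label{lem-template}
Let $\Delta$ be a colouring on the vertex set $K\cup(\N\times B)$ of a frame with one type. Then there is an infinite set $M\subset\N$ such that, after renumbering $M$ in increasing order, the restriction of $\Delta$ to $K\cup(M\times B)$ has the same colour classes as $\Delta_T$ for some template $T$ on this frame.
\end{lemma}

\begin{lemma}\label{lem-reduce}
If $T$ is a template with one type and a marked shape, then $\Delta_T$ contains $\Delta_{T'}$ for some canonical template $T'$.
\end{lemma}

Lemma~\ref{lem-template} is a standard simultaneous form of Theorem~\ref{thm-ER}, and we prove it for completeness. Structures made of a finite kernel and a homogeneous sequence of finite blocks are called \emph{almost multichainable} in the work of Pouzet~\cite{Pouzet}. They have been combined with Ramsey's Theorem to obtain other finite lists of unavoidable structures; see Oudrar~\cite{Oudrar}.

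\begin{proof}[Proof of Lemma~\ref{lem-template}]
An edge of a shape $\sigma$ with $l$ traces is specified by the set $x\in\N^{(l)}$ of indices of the petals that it meets. Write $f_\sigma(x)$ for its colour. Applying Theorem~\ref{thm-ER} to the finitely many maps $f_\sigma$ in turn, we get an infinite set $M_0$ and sets $I(\sigma)$ such that, on $M_0$, the value $f_\sigma(x)$ determines and is determined by $x_{I(\sigma)}$.

Let $M_1$ consist of the elements of $M_0$ whose positions are multiples of $r+1$. Every $|I(\sigma)|$-element subset of $M_1$ equals $x_{I(\sigma)}$ for some $x\in M_0^{(l)}$. Hence there are injective maps $g_\sigma$, defined on the $|I(\sigma)|$-element subsets of $M_1$, such that $f_\sigma(x)=g_\sigma(x_{I(\sigma)})$ on $M_1$.

Colour each $y\in M_1^{(2r)}$ by the set of quadruples $(\sigma,\tau,J,J')$, where $J,J'\subset[2r]$, for which $g_\sigma(y_J)$ and $g_\tau(y_{J'})$ are defined and equal. Ramsey's Theorem gives an infinite monochromatic set $M_2\subset M_1$. For $U,W\subset M_2$, the truth of $g_\sigma(U)=g_\tau(W)$ now depends only on $\sigma$, $\tau$ and the positions of $U$ and $W$ within $U\cup W$, since we may extend $U\cup W$ by larger elements to a set of size $2r$.

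Let $M$ consist of every other element of $M_2$, and suppose that $g_\sigma(U)=g_\tau(W)$ for some $U,W\subset M$. If there is an element $u\in U\setminus W$, replace it by its successor in $M_2$ to get a set $U'$. The relative positions are unchanged, so $g_\sigma(U')=g_\tau(W)=g_\sigma(U)$, contrary to injectivity. By symmetry, $U=W$, and then $g_\sigma$ and $g_\tau$ agree everywhere on $M$. Thus, on $M$, any two of the maps $g_\sigma$ are equal or have disjoint ranges. We take the restriction of $g_\sigma$ to $M$ as the label of $\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-reduce}]
For a marked shape $\sigma=(A_0;A_1,\dots,A_l)$ of $T$, let
\[
\D(\sigma)=\{C: C\subset A_t\text{ for some }t\ge\max I(\sigma)\}.
\]
Choose $\sigma$ so that $\D=\D(\sigma)$ is minimal under inclusion, and let $C_1,\dots,C_q$ be the maximal members of $\D$. Fix an edge $e$ of shape $\sigma$ and an integer $n$ exceeding the indices of all the petals that $e$ meets. Let $E$ be the part of $e$ lying in the kernel and in the petals before its last mark. Put
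\[
Y=Q_1\cup Q_2\cup\cdots,\qquad\text{where $Q_i=\{n+i\}\times C_j$ for $i\equiv j\pmod q$.}
\]
Every trace of $\sigma$ from the last marked one onwards is a subset of some $C_j$. So $E$ extends, within $E\cup Y$, to edges of shape $\sigma$ with arbitrarily large last mark, and $\gamma(E\cup Y)=\infty$. Let $K'$ be a minimal subset of $E$ with $\gamma(K'\cup Y)=\infty$.

We regard $K'\cup Y$ as the vertex set of a new frame, with kernel $K'$, petals $Q_i$, and disjoint copies of $C_1,\dots,C_q$ as its sets of letters. The new shape of an edge determines its old shape and those of its marks that are at most $n$. We absorb these marks into the label and keep the marks that lie in $Y$. This gives a template $T'$ with the same colour classes as $\Delta_T$ on $K'\cup Y$. It has a marked shape because $\gamma(K'\cup Y)=\infty$.

Let $\tau'$ be any marked shape of $T'$. Its edges receive infinitely many colours, so (C1) follows from the minimality of $K'$. Let $\tau$ be the corresponding old shape. Its last mark lies in $Y$, so $\D(\tau)\subset\D$, and hence $\D(\tau)=\D$ by the choice of $\D$. Each $C_j$ is therefore a subset of a trace of $\tau$ at or after the last marked position. This trace comes from a new petal of some type $j'$, so it is a subset of $C_{j'}$. Since $C_j$ is maximal in $\D$, we have $j'=j$, and the trace is the whole of $C_j$. This proves (C2).
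\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For (1), take infinitely many edges with distinct colours, and let $K$ be a maximal set contained in infinitely many of them. Every vertex outside $K$ lies in only finitely many of the chosen edges that contain $K$. So we can greedily select edges $K\cup P_1,K\cup P_2,\dots$ of distinct colours, where $K,P_1,P_2,\dots$ are pairwise disjoint. Identify $P_i$ with $\{i\}\times B$, where $|B|=r-|K|$. Lemma~\ref{lem-template} gives a template, which has a marked shape because infinitely many of the selected edges remain. Now apply Lemma~\ref{lem-reduce}.

For (2), let $X$ be a set with $\gamma(X)=\infty$ in $\Delta_T$. There are finitely many labels, so $X$ contains marked edges with arbitrarily large last mark. By (C1) and (C2),
\begin{equation}\label{eq-full}
\text{$X$ contains the kernel and infinitely many petals of each type.}
\end{equation}
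Thus $X$ contains the image of a shift, as required.

For (3), if $T$ and $T'$ are isomorphic, we get an embedding by choosing petals of $T'$ of the appropriate types in increasing order. Conversely, let $\phi$ embed $\Delta_T$ in $\Delta_{T'}$, and use primes for the frame of $T'$. By (2), there is also an embedding in the other direction, so any inequality that we prove between the two frames also holds with their roles exchanged.

Only finitely many of the sets $\phi(P_i)$ meet any given finite set. So, by the pigeonhole principle and a greedy choice, we may compose $\phi$ with a shift to arrange two things. First, no $\phi(P_i)$ meets $K'$, and the sets $\phi(K)\setminus K',\phi(P_1),\phi(P_2),\dots$ lie in successive disjoint intervals of petals. Second, the shape of the set $\phi(P_i)$ and the map sending $b$ to the letter of $\phi(i,b)$ depend only on the type of $P_i$.

Apply~\eqref{eq-full} to the image of $\phi$. We find that $K'\subset\phi(K)$, and that each $B'_j$ is a trace of one of $\phi(P_1),\dots,\phi(P_q)$. Hence $|K'|\le|K|$ and $\sum|B'_j|\le\sum|B_j|$, and by symmetry both are equalities. It follows that $\phi(K)=K'$, and that the traces of $\phi(P_1),\dots,\phi(P_q)$ are precisely $B'_1,\dots,B'_{q'}$, each occurring once. In particular $q\le q'$, so $q=q'$ by symmetry, and each $\phi(P_i)$ is a single petal. Thus $\phi$ identifies the kernels, letters and types of the two frames, and it preserves the order of the petals. It also preserves colour classes, so the third observation above shows that $T$ and $T'$ are isomorphic.
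\end{proof}

\section{Extensions and applications}\label{sec-ext}

We first give a version of Theorem~\ref{thm-main} for finitely many colours. We then deduce Theorems~\ref{thm-KN}, \ref{thm-three} and~\ref{thm-growth}, and finally we prove Theorem~\ref{thm-mu}.

\subsection{Finitary extensions}

Fewer templates are needed if we only want large finite structures. Call a canonical template \emph{pure} if $q=1$ and every marked trace equals $B_1$.

\begin{theorem}\label{thm-finite}
For all $r\ge2$ and $n\in\N$, there is a number $k=k(r,n)$ such that every colouring of a complete $r$-uniform hypergraph with at least $k$ colours contains the restriction of $\Delta_T$ to $K\cup P_1\cup\dots\cup P_n$ for some pure template~$T$.
\end{theorem}

\begin{proof}
Call a colouring \emph{free} if it contains no such restriction, and suppose that there are free colourings with arbitrarily many colours. A \emph{sunflower} with $N$ petals is a family of edges $K\cup P_1,\dots,K\cup P_N$ with $K,P_1,\dots,P_N$ pairwise disjoint. Erd\H{o}s and Rado~\cite{ER2} proved that every sufficiently large family of $r$-element sets contains one. So free colourings contain arbitrarily large sunflowers whose edges have distinct colours. Let $p\ge1$ be the least number for which this is true with petals of size $p$.

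A finite set has only finitely many partitions. Hence K\H{o}nig's lemma gives a colouring on $K\cup(\N\times B)$, where $|B|=p$ and $|K|=r-p$, in which the edges $K\cup P_i$ have distinct colours and every finite restriction is contained in a free colouring. This colouring is itself free. By Lemma~\ref{lem-template}, some template $T$ on this frame defines a free infinite-colouring.

Delete kernel vertices for as long as infinitely many colours remain; then (C1) holds. Suppose that a marked trace $A$ is a proper subset of $B$. Moving this trace through a long interval of petals, with the rest of the edge fixed, gives arbitrarily large sunflowers with distinct colours and petals of size $|A|<p$. This is impossible, so $T$ is pure. But then $\Delta_T$ is not free, a contradiction.
\end{proof}

\subsection{Applications}

By Theorem~\ref{thm-main}, it is enough to prove Theorems~\ref{thm-KN}, \ref{thm-three} and~\ref{thm-growth} for the colourings $\Delta_T$ with $T$ canonical. In what follows, a word such as $aab$ denotes a set of vertices in distinct petals whose letters, read in order, spell that word. It also denotes the shape of such a set.

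\begin{proof}[Proof of Theorem~\ref{thm-KN}]
As $|K|+\sum|B_j|\le2$, there are four frames to consider. Suppose that $q=1$ and $|B_1|=1$. If $|K|=1$, we have the star colouring. If $K=\emptyset$, then either we have the rainbow colouring, or one position is marked and any $n\ge2$ vertices span $n-1$ colours.

If $B_1=\{a,b\}$, then the petals are the only marked edges. Each of the sets $aa$, $aab$, $aabb$, $abab$ has the shapes of its predecessor and one more, and the last has all four unmarked shapes. Adding petals to it adds one colour at a time, so $\G_T=\N$.

If $B_1=\{a\}$ and $B_2=\{b\}$, then by (C2) the shapes $aa$ and $bb$ are unmarked, and we may assume that $ab$ is marked in its first position only. The set $abb$ is $2$-coloured and $a^nb$ is $(n+1)$-coloured for $n\ge2$, so again $\G_T=\N$.
\end{proof}

The next lemma deals with templates in which a single vertex carries a mark.

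\begin{lemma}\label{lem-single}
Suppose that a template $T$ has a marked trace $\{a\}$ of size one. Then there are integers $1\le k\le s\le r$ and $0\le c<2^{r-s}$, and a $k$-element set $I\subset[s]$, with the following property. For every $n\ge r$, there are a set $A$ of $n$ vertices with letter $a$ and a disjoint set $D$ of $r-s$ vertices such that
\begin{enumerate}
\item the edges $D\cup x$ with $x\in A^{(s)}$ all have the same shape, and their marks in $A$ are at $x_I$, and
\item the other edges of $D\cup A$ have no marks in $A$ and use exactly $c$ colours.
\end{enumerate}
In particular, $\binom{n-s+k}{k}+c\in\G_T$ for every $n\ge r$.
\end{lemma}

\begin{proof}
Fix a shape $\sigma$ with the marked trace $\{a\}$. Place the other $r-1$ vertices of $\sigma$ as a set $D_0$, leaving a long interval of petals at the position of this trace. Let $A$ consist of $n$ vertices with letter $a$ in that interval. The shape of an edge $e$ of $D_0\cup A$ is determined by $e\cap D_0$, in a way that does not depend on $n$.

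Call $D\subset D_0$ \emph{active} if the edges with $e\cap D_0=D$ have a mark in $A$. The set $D_0$ is active, and we take $D$ to be a minimal active set, making the same choice for every $n$. This gives (1). An edge of $D\cup A$ that does not contain $D$ has no mark in $A$, so its colour is determined by its intersection with $D$. Since $n\ge r$, every proper subset of $D$ occurs as such an intersection, and (2) follows. Finally, $x_I$ takes $\binom{n-s+k}{k}$ values as $x$ ranges over $A^{(s)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-three}]
Let $T$ be a canonical template with $r=3$. If no marked trace has size one, we may assume that $|B_1|\ge2$. Since $|K|+\sum|B_j|\le3$, the following cases are exhaustive.

\textbf{Case 1: some marked trace has size one.} Apply Lemma~\ref{lem-single}. If $k=1$, then $n-s+1+c\in\G_T$ for all $n\ge3$, where $c\le3$, so $\G_T$ contains every $m\ge6$. If $s=3$ and $k\ge2$, then the set of all vertices with letter $a$ is pair coloured or rainbow coloured. If $s=k=2$, then the sets $D\cup A$ are cone coloured.

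From now on, we assume that no marked trace has size one.

\textbf{Case 2: $|B_1|=3$.} The petals are the only marked edges. There are $27$ shapes with three traces and $18$ with two, so there are $c\le45$ unmarked colours. Some finite set contains edges of all these shapes but contains no whole petal. It is $c$-coloured, and adding new petals to it adds one colour at a time. So $\G_T$ contains every $m\ge45$.

\textbf{Case 3: $|B_1|=2$ and $|K|+\sum|B_j|=3$.} By (C1) and (C2), the only marked shape consists of a petal of type $1$, which carries the mark, and one more vertex. This vertex is either the kernel or a later petal of type $2$. Take $n\ge3$ petals of type $1$, and a vertex $v$ forming a marked edge with each of them. The other edges of this set have $16$ shapes, namely $4$ through $v$ and $12$ avoiding $v$. So the set is $(n+c)$-coloured for a constant $c\le16$, and $\G_T$ contains every $m\ge19$.

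\textbf{Case 4: $K=\emptyset$, $q=1$ and $B_1=\{a,b\}$.} There are $12$ shapes, and only the four consisting of a whole petal and another vertex can be marked. Let $L$ be the set of labels of the marked shapes in which this vertex precedes the petal, and let $R$ be the corresponding set when it follows the petal. Then $|L|,|R|\le2$. Put $t=|L\cup R|\ge1$, and let $c\le11$ be the number of unmarked colours.

Consider the union of $n\ge3$ petals $P_3,\dots,P_{n+2}$. It spans all the unmarked colours. Its first petal carries $|R|$ marked colours, its last carries $|L|$, and each of the others carries $t$. The total is $c+(n-1)t+|L\cap R|$. Now add the four vertices $(1,a)$, $(2,b)$, $(n+3,a)$ and $(n+4,b)$ in turn. Each adds at most one colour, and the final total is $c+nt$. So if $|L\cap R|\le1$, then $\G_T$ contains every $m\ge c+2t+1$, and hence every $m\ge20$. Otherwise, $L=R$ and $|L|=2$, and the whole vertex set is ladder coloured.
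\end{proof}

To see that the cones in Theorem~\ref{thm-three} cannot be made infinite, take $K=\emptyset$, $B_1=\{a\}$ and $B_2=\{b\}$. Mark the first two positions of $aab$, and leave all other shapes unmarked with a common label. This template is canonical, and $\G_T=\{\binom n2+1:n\ge1\}$. Thus (1) fails. This set differs from the set of values attained by an infinite rainbow, pair coloured set, ladder or cone (the cone misses $2$). So, by minimality, $\Delta_T$ contains none of these.

The next example shows that small values of $m$ have to be excluded.

\begin{proposition}\label{prop-15}
There is an infinite-colouring of $\N^{(3)}$ that has no $15$-coloured set and satisfies none of (2)--(5) in Theorem~\ref{thm-three}.
\end{proposition}

\begin{proof}
Take $K=\emptyset$, $q=1$ and $B_1=\{a,b,c\}$, and give each petal a colour of its own. Colour an edge with exactly two vertices in one petal by the pair of letters in that petal together with the letter of the third vertex. This uses nine colours. An edge meeting three petals spells a word. If the word uses exactly two letters, colour the edge by its multiset of letters, which uses six colours. Give the odd permutations of $abc$ one further colour, and all remaining words another. There are thus $17$ unmarked colours. Any $n$ vertices span at most $17+n/3$ colours, which rules out (2)--(5).

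Let $X$ be a finite set. If $X$ meets at most two petals, then $\gamma(X)\le11$. If some pair of letters lies in no trace of $X$, then $X$ contains no petal and misses three unmarked colours, so $\gamma(X)\le14$. If some letter occurs at most once in $X$, then $X$ contains at most one petal and misses four unmarked colours, so again $\gamma(X)\le14$.

In all other cases, the first nine colours appear, and we claim that $\gamma(X)\ge16$. If $X$ contains no petal, then it has the traces $\{a,b\}$, $\{b,c\}$ and $\{a,c\}$. These give all six multiset colours and the colour of a permutation, as required. If $X$ contains a petal $P$, choose three vertices of $X\setminus P$ with distinct letters, not all in the same petal. If they lie in three petals, then together with $P$ they give all six multiset colours. If they lie in two, then together with $P$ they give four multiset colours and permutations of both parities. Counting the colour of $P$, we get $\gamma(X)\ge9+6+1$.
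\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-growth}]
The case $r=2$ follows from Theorem~\ref{thm-KN}, so let $r\ge3$. There are finitely many canonical templates $T$, so our constants may depend on $T$. Let $d$ be the largest number of marked positions in a shape of $T$.

If $d=r$, then (C1) and (C2) give $K=\emptyset$, $q=1$ and $|B_1|=1$, so $\Delta_T$ is the rainbow colouring. If $d=r-1$, then some marked trace has size one. Lemma~\ref{lem-single} then gives $|\G_T\cap[N]|\ge(k!\,N)^{1/k}-O(1)$ for some $k\le r-1$, which suffices.

Suppose that $d\le r-2$, and let $W_n=K\cup P_1\cup\dots\cup P_{qn}$, so that $\gamma(W_n)=O(n^d)$. For $n\ge r$, take a marked edge of $W_n$ whose last mark is as large as possible. Moving all its traces forward by $q$ petals gives a colour of $W_{n+1}$ that is absent from $W_n$. So the numbers $\gamma(W_n)$ with $n\ge r$ are distinct, and $|\G_T\cap[N]|=\Omega(N^{1/d})$, which again suffices.
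\end{proof}

\subsection{Undecidability}

We first show that the sets $\G_T$ can imitate the ranges of polynomials. Write $\sg(x)=\min\{x,1\}$. A \emph{term} is a function on $\N_0^q$ of the form $\prod_{j=1}^q\psi_j(x_j)$, where each factor $\psi_j(x_j)$ is either $\binom{x_j}{a_j}$ for some $a_j\in\N_0$, or $\sg(x_j)$. In the second case, we set $a_j=1$. The \emph{weight} of the term is $a_1+\dots+a_q$.

\begin{lemma}\label{lem-realise}
Let $f=f_1+\dots+f_p$ be an unbounded function on $\N_0^q$, where $p\ge2$ and each $f_\ell$ is a term of weight at most $w$. For every $r>p(q+w)$, there is a canonical template $T$ such that $\G_T$ is the union of $\{1+f(x):x\in\N_0^q\}$ and a finite set.
\end{lemma}

For instance, taking $1+f=(x_1+2)(x_2+2)$ gives a minimal colouring that attains every composite number but only finitely many primes.

\begin{proof}
Let $K=\emptyset$ and $B_j=\{j\}\times[p]$ for $j\in[q]$. We call a vertex with letter $(j,\ell)$ an \emph{$\ell$-vertex}. Let $a_{\ell,1},\dots,a_{\ell,q}$ be the numbers $a_j$ belonging to $f_\ell$, and let $w_\ell$ be their sum. Call a shape \emph{$\ell$-special} if
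\begin{enumerate}
\item its last $q$ traces are $B_1,\dots,B_q$, in this order,
\item exactly $a_{\ell,j}$ of its earlier traces equal $B_j$, for each $j\in[q]$, and
\item each of its other traces consists of a single $\ell$-vertex.
\end{enumerate}
There are $r-p(q+w_\ell)\ge1$ traces of the third kind, and $p\ge2$, so no shape is special for two values of $\ell$. Give each $\ell$-special shape the label $\ell$, and mark the traces in (2) of those types $j$ for which the $j$th factor of $f_\ell$ is a binomial coefficient. Leave all other shapes unmarked, with label $0$. Some shape is marked because $f$ is unbounded, and (1) ensures that the template is canonical.

Let $X$ be a finite set. A \emph{tail} of $X$ is a sequence of petals of types $1,\dots,q$, with increasing indices, all contained in $X$. If $X$ has no tail, then $\gamma(X)\le1$. Otherwise, let $i^*$ be the largest index at which a tail starts, and call a petal \emph{early} if its index is less than $i^*$. Let $x_j$ be the number of early petals of type $j$ contained in $X$, and put $x=(x_1,\dots,x_q)$.

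In an $\ell$-special edge of $X$, the traces in (2) come from early petals. The colour of the edge determines and is determined by its marks. For each binomial factor of $f_\ell$, there are $\binom{x_j}{a_{\ell,j}}$ choices for the marks of type $j$. For each factor $\sg(x_j)$, the edge can exist only if $x_j\ge1$. So the $\ell$-special edges of $X$ use at most $f_\ell(x)$ colours, and
\begin{equation}\label{eq-count}
\gamma(X)\le1+f(x).
\end{equation}

Suppose that, for every $\ell$, at least $r$ early petals contain an $\ell$-vertex of $X$. Then any choice of $w_\ell$ early petals as in (2) extends to an $\ell$-special edge of $X$, using $\ell$-vertices from other early petals and a tail starting at $i^*$. Also, any $r$ vertices from distinct petals form an edge with label $0$. So equality holds in~\eqref{eq-count}.

In particular, equality holds whenever $x_1+\dots+x_q\ge r$. For all other sets $X$, the bound~\eqref{eq-count} leaves only finitely many values of $\gamma(X)$. Conversely, given $x\in\N_0^q$, take $x_j$ petals of type $j$ for each $j$, then $r$ single $\ell$-vertices for each $\ell$, all in distinct petals, and finally a tail. This set is $(1+f(x))$-coloured.
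\end{proof}

We need two classical facts. The first is the theorem of Davis, Putnam, Robinson and Matiyasevich; see~\cite{Davis}. It says that for every recursively enumerable set $S\subset\N_0^2$, there is a polynomial with integer coefficients whose zeros in nonnegative integers have $S$ as their projection to the first two coordinates. The second is that the generalised Cantor polynomial
\[
\pi(z_1,\dots,z_k)=\sum_{i=1}^k\binom{z_1+\dots+z_i+i-1}{i}
\]
is a bijection from $\N_0^k$ to $\N_0$. Indeed, $\pi(z)$ counts the $k$-element subsets of $\N_0$ that precede $\{z_1+\dots+z_i+i-1:i\in[k]\}$ in the colexicographic order. Note that $k!\,\pi$ has nonnegative integer coefficients, and that $\pi(z)\ge z_2$ when $k\ge2$.

\begin{proof}[Proof of Theorem~\ref{thm-mu}]
We may assume that $g$ is increasing. Put $h(n)=g(2^{n+1})$, and take a polynomial equation representing $S=\{(n,y):y\ge h(n)\}$. Move its negative terms to the other side, and introduce a variable for each constant and for each intermediate sum or product. We obtain a finite system in variables $z_1,\dots,z_k$, whose solutions project onto $S$, and whose equations have the forms
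\[
z_a=\kappa,\qquad z_a=z_b+z_c,\qquad z_a=z_bz_c,
\]
where $\kappa\in\N_0$. (An equality between two variables can be written as $z_a=z_b+z_c$ with $z_c=0$.) By making copies of variables, we may take $a$, $b$ and $c$ to be distinct in each equation. Let $E_n$ be this system with the extra equation $z_1=n$. It has infinitely many solutions, and all of them satisfy $\pi(z)\ge z_2\ge h(n)\ge1$. Below, implied constants do not depend on $n$.

Our first step is to parametrise the points that are \emph{not} solutions. The equation $z_a=\kappa$ fails exactly when $z_a$ is one of $0,\dots,\kappa-1$ or has the form $\kappa+1+\alpha$ with $\alpha\in\N_0$. The other equations fail exactly when $(z_a,z_b,z_c)$ has one of the following forms, with $\alpha,\alpha',\beta,\beta'\in\N_0$:
\begin{align*}
z_a>z_b+z_c:&\quad(\alpha+\beta+1+\alpha',\ \alpha,\ \beta);\\
z_a<z_b+z_c:&\quad(\alpha,\ \alpha+1+\alpha',\ \beta)\quad\text{or}\quad(\alpha+\beta,\ \alpha,\ \beta+1+\beta');\\
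z_a>z_bz_c:&\quad(\alpha\beta+1+\alpha',\ \alpha,\ \beta);\\
z_a<z_bz_c:&\quad(\alpha(\beta+1+\beta')+\beta,\ \alpha+1+\alpha',\ \beta+1+\beta').
\end{align*}
In the last line, $\alpha$ and $\beta$ are the quotient and remainder of $z_a$ on division by $z_c$. Leaving the other coordinates free, we see that the set of non-solutions of $E_n$ is the union of the images of polynomial maps $\phi_1,\dots,\phi_M:\N_0^{k+1}\to\N_0^k$. These have degree at most $2$ and nonnegative integer coefficients of size $O(n)$, and $M=O(n)$. By repeating maps, we may assume that $k!$ divides $M$, so that $M\ge2$. Then each polynomial $Q_t(x)=M\pi(\phi_t(x))$ has nonnegative integer coefficients.

Next, we combine these polynomials into one function. Take further variables $u,y_0,\dots,y_M$, write $s_t=\sg(y_t)$, and define
\[
f=\sum_{t=1}^Ms_t+Ms_1s_2u+s_0\sum_{t=1}^Ms_tQ_t(x).
\]
Let $j=s_1+\dots+s_M$, so that $f\equiv j\pmod M$. If $j=0$, then $f=0$. For $2\le j\le M$, taking $s_0=0$ and $s_1=\dots=s_j=1$ gives every value $j+Mu$. So $f$ takes every nonnegative value that is not congruent to $1$ modulo $M$. The other values of $f$ arise exactly when $j=1$, and they are $1$ and the numbers $1+Q_t(x)$. Since $\pi$ is a bijection, the range of $f$ is
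\[
\N_0\setminus\{1+M\pi(z):z\text{ is a solution of }E_n\}.
\]

Each power $x^a$ is a combination of $\binom x0,\dots,\binom xa$ with nonnegative integer coefficients. Hence $f$ is a sum of $n^{O(1)}$ terms of bounded weight in $O(n)$ variables. When $n$ is large, Lemma~\ref{lem-realise} therefore applies to every $r\ge2^n$. It gives a canonical template $T$ such that $\N\setminus\G_T$ consists of all but finitely many of the numbers $2+M\pi(z)$, where $z$ is a solution of $E_n$. There are infinitely many such numbers, so $T\in\LL_r$. They all exceed $h(n)$, so $\mu(r)>h(n)$ by~\eqref{eq-mu}. Given a large $r$, we choose $n$ with $2^n\le r<2^{n+1}$ and obtain $\mu(r)>g(2^{n+1})\ge g(r)$.

Finally, given $T$ and $m$, one can decide whether $m\in\G_T$. Indeed, it is enough to examine sets of at most $rm$ vertices, and each of these has the shape of a subset of $K\cup P_1\cup\dots\cup P_{qrm}$. So an algorithm for $\LL_r$ would allow us to compute $\mu(r)$ from~\eqref{eq-mu}, which is impossible by what we have just proved.
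\end{proof}

\section{Conclusion}\label{sec-conc}

Two problems remain. First, we have not enumerated $\LL_3$, nor have we found the least number that can replace $45$ in Theorem~\ref{thm-three}; by Proposition~\ref{prop-15}, it lies between $16$ and $45$. Second, the templates in Lemma~\ref{lem-realise} use many types of petal, whereas Theorem~\ref{thm-finite} needs only pure templates. We do not know whether there is an algorithm that decides, for a pure template $T$, if $\G_T=\N$.

\end{document}
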